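# Potential theory of the nonlinear stochastic wave equation driven by a symmetric Lévy noise

Claude

*Autonomous unpublished manuscript*

We study a system of $d$ nonlinear stochastic wave equations with Lipschitz coefficients and a multiplicative Lévy noise of stable type. We prove that the graph of the solution hits an arbitrary compact set with a probability that is comparable to an explicit capacity of that set. This determines the polar sets of the level sets and of the range, in critical dimensions too. For isotropic $\alpha$-stable noise, the solution has zeros exactly when $d<2\alpha$, and they then form a set of Hausdorff dimension $2-d/\alpha$. The proof rests on two-sided bounds for conditional densities and on a weak-type maximal inequality for potentials.

*Keywords:* capacity; hitting probabilities; level sets; multiplicative Lévy noise; stochastic wave equation

## 1. Introduction and main results

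Let $u(t,x)\in\mathbf R^d$ solve the system

$$\frac{\partial^2u}{\partial t^2}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+\sigma(u(t,x))\dot L(t,x)+b(u(t,x)),\qquad t\ge0,\ x\in\mathbf R,\tag{1.1}$$

with zero initial position and velocity. Here $\sigma$ takes values in the $d\times d$ matrices, and $\dot L$ is a $d$-dimensional space-time Lévy noise with exponent

$$\Psi(\xi)=\int_{\mathbf R^d}(1-\cos(\xi\cdot h))\,j(h)\,\mathrm dh .$$

Two results are closest to ours. Khoshnevisan and Nualart [15] treated the linear equation with symmetric Lévy noise. They found when the zero set is non-empty, which sets it can meet, and its dimension. Dalang and Nualart [8] treated Gaussian noise with smooth multiplicative nonlinearities. Using Malliavin calculus, they extended to that setting the capacity estimates of Khoshnevisan and Shi [16] for the range of the Brownian sheet. Other work on the Gaussian case concerns higher space dimensions [9], critical dimensions [7, 13] and thermal capacity [18]. For nonlinear wave equations with jumps there is an existence theory [2], but we know of no potential theory.

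Our goal is to decide, for (1.1), which compact sets are hit by the graph

$$\operatorname{Gr}u:=\{(t,x,u(t,x)):t>0,\ x\in\mathbf R\},$$

and with what probability. This contains the questions of both [15] and [8]. The solution is understood in the mild sense of Walsh [21], and we use its right-continuous version; see Section 2.2. We impose the following conditions.

A1. The function $j$ is even, and is bounded above and below by positive multiples of $\|h\|^{-d}/\varphi(\|h\|)$. Here $\varphi$ is an increasing bijection of $[0,\infty)$ such that, for some $0<\alpha\le\beta<2$ and $c>1$,
$$c^{-1}(R/r)^\alpha\le\varphi(R)/\varphi(r)\le c(R/r)^\beta\qquad\text{for all }0<r\le R.$$

A2. The function $\sigma$ is Lipschitz, its values are invertible, and $\sigma$ and $\sigma^{-1}$ are bounded.

A3. The function $b$ is bounded and Lipschitz, and $b=0$ unless $\alpha>1$.

***Remark 1.1.*** Condition A1 covers isotropic stable noise of every index in $(0,2)$, sums of such noises, and their logarithmic or bounded anisotropic perturbations. It excludes Gaussian noise and noise with $d\ge2$ independent components, both of which are allowed in the linear theory of [15]. Some restriction on $b$ is necessary. If $d=\sigma=b=1$ and the noise is stable of index $\alpha\le1/2$, then $u(\cdot,0)$ is a time-changed stable process with drift. It hits points [20, Section 43], although $d\ge2\alpha$.

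Let $p(r,\cdot)$ be the probability density with Fourier transform $\mathrm e^{-r\Psi}$, and let $\Phi(r):=p(r,0)$ be the gauge function of [15]. We write points of $\mathbf R^2\times\mathbf R^d$ as $e=(z,y)$. For a probability measure $\mu$ on this space, put

$$\mathrm I_\varepsilon(\mu):=\iint p(\|z-z'\|+\varepsilon,\,y-y')\,\mu(\mathrm de)\mu(\mathrm de').\tag{1.2}$$

Since $z\mapsto\mathrm e^{-\lambda\|z\|}$ is positive definite, Fourier inversion shows that $\mathrm I_\varepsilon(\mu)$ increases to a limit $\mathrm I(\mu)\le\infty$ as $\varepsilon\downarrow0$. For a compact set $E$, let $\mathscr P(E)$ be the set of probability measures on $E$, and define

$$\operatorname{Cap}(E):=\Big[\inf_{\mu\in\mathscr P(E)}\mathrm I(\mu)\Big]^{-1}.$$

Our main result is the following.

**Theorem 1.2.** *Assume* A1–A3*, and let $E_0\subset(0,\infty)\times\mathbf R\times\mathbf R^d$ be compact. There is a constant $c\in(0,\infty)$ such that, for every non-random compact set $E\subset E_0$,*

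$$c^{-1}\operatorname{Cap}(E)\le\mathrm P\{\operatorname{Gr}u\cap E\ne\varnothing\}\le c\operatorname{Cap}(E).\tag{1.3}$$

The capacity does not involve $\sigma$ or $b$. Thus the hitting probabilities of (1.1) are comparable to those of the linear equation.

The first consequence concerns the level sets $u^{-1}\{a\}:=\{(t,x):t>0,\ u(t,x)=a\}$.

**Corollary 1.3.** *Assume* A1–A3 *and fix $a\in\mathbf R^d$. A compact set $G\subset(0,\infty)\times\mathbf R$ meets $u^{-1}\{a\}$ with positive probability if and only if $\iint\Phi(\|z-z'\|)\mu(\mathrm dz)\mu(\mathrm dz')<\infty$ for some $\mu\in\mathscr P(G)$. If $\int_0^1r\Phi(r)\,\mathrm dr=\infty$, then $u^{-1}\{a\}$ is a.s. empty. Otherwise it is a.s. non-empty, and*

$$\dim_{\mathrm H}u^{-1}\{a\}=2-\limsup_{r\downarrow0}\frac{\log\Phi(r)}{\log(1/r)}\qquad a.s.\tag{1.4}$$

The second concerns the range.

**Corollary 1.4.** *Assume* A1–A3*. Let $G\subset(0,\infty)\times\mathbf R$ be a non-degenerate compact segment $(k=1)$ or rectangle $(k=2)$. Uniformly over compact subsets $A$ of a fixed ball, $\mathrm P\{u(G)\cap A\neq\varnothing\}$ is bounded above and below by positive multiples of*

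$$\Big[\inf_{m\in\mathscr P(A)}\int_{\mathbf R^d}\frac{|\hat m(\xi)|^2}{(1+\Psi(\xi))^k}\,\mathrm d\xi\Big]^{-1}.\tag{1.5}$$

For isotropic stable noise, $\Phi(r)=\mathrm{const}\cdot r^{-d/\alpha}$, and (1.5) is comparable to the Bessel–Riesz capacity $\mathscr C_{d-k\alpha}(A)$. The two corollaries then read as follows.

**Corollary 1.5.** *Let $\dot L$ be isotropic stable of index $\alpha\in(0,2)$, and assume* A2 *and* A3*. Then $u$ hits a compact set $A$ at some positive time with positive probability if and only if $\mathscr C_{d-2\alpha}(A)>0$. It has zeros at positive times if and only if $d<2\alpha$, and in that case $\dim_{\mathrm H}u^{-1}\{0\}=2-d/\alpha$ a.s.*

There are two difficulties. The first is that $u$ is not a finite-dimensional Markov process along a characteristic, and its coefficients are not smooth. We obtain sharp density bounds by freezing the coefficient at a geometric sequence of times and comparing successive densities pointwise. Freezing once is the method by which Fournier and Printems [12] and Debussche and Fournier [10] prove that densities exist. Our iteration is closer in spirit to the parametrix method for Markov processes [6].

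The second difficulty concerns the upper bound in (1.3). The usual martingale argument [8, 16] controls the energy of pairs $z,z'$ such that one lies in the light cone of the other. For families of independent Markov processes, the remaining pairs can be reached by reversing one parameter [11, 17]. No such reversal is available for (1.1). We use forward martingales only. Their error is estimated by the very inequality that we are proving, applied at smaller scales and with a small factor. This argument borrows from the good-$\lambda$ method [3] and from potential theory on trees [19].

Section 2 describes the solution and collects some elementary estimates. Section 3 proves the density bounds, Section 4 the maximal inequality, and Section 5 the lower bound. Theorem 1.2 and its corollaries are deduced in Section 6.

Throughout, $\|\cdot\|$ is the Euclidean norm and $|\cdot|$ the maximum norm. The coordinatewise order on $\mathbf R^2$ is $\preceq$, with minimum $\wedge$ and maximum $\vee$. We write $f\lesssim g$ if $f\le cg$ for a non-random constant $c$, and $f\asymp g$ if also $g\lesssim f$. These constants may depend on the data in A1–A3 and on the squares $S$ and $S_0$ fixed below. The total mass of a measure $\nu$ is $\|\nu\|$.

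## 2. The solution and its associated processes

### 2.1. The associated Lévy process

Let $\ell:=\varphi^{-1}$. Condition A1 gives $\Psi(\xi)\asymp1/\varphi(1/\|\xi\|)$. It also gives, for $r\le R$ and each $m\ge2$,

$$\Big(\frac Rr\Big)^{1/2}\lesssim\frac{\ell(R)}{\ell(r)}\lesssim\Big(\frac Rr\Big)^{1/\alpha},\qquad\int_{\|h\|>R}j(h)\,\mathrm dh\lesssim\frac1{\varphi(R)},\qquad\int_{\|h\|\le R}\|h\|^mj(h)\,\mathrm dh\lesssim\frac{R^m}{\varphi(R)}.\tag{2.1}$$

By Chen and Kumagai [5, Theorem 1.2], A1 implies that $p(r,y)\asymp\min\{\ell(r)^{-d},rj(y)\}$ for all $r>0$ and $y\in\mathbf R^d$. Equivalently,

$$\Phi(r)\asymp\ell(r)^{-d},\qquad p(r,y)\asymp\frac rD\,\Phi(D),\quad\text{where }D:=r+\varphi(\|y\|).\tag{2.2}$$

We often use the identity $p(r,\cdot)*p(r',\cdot)=p(r+r',\cdot)$ and two consequences of (2.2):

$$p(r',y)\lesssim\frac{r'}r\,p(r,y)\quad\text{for }r\le r',\qquad\text{with }\asymp\text{ if }r'\lesssim r+\varphi(\|y\|);\tag{2.3}$$

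$$p(r,y-h)\lesssim\big(1+\|h\|/\ell(r)\big)^{d+2}p(r,y).\tag{2.4}$$

### 2.2. Characteristic coordinates

Until Section 6 we use the coordinates $(t+x,t-x)$, and write a generic point in these coordinates as $z=(s,t)$. Positive times correspond to $H:=\{s+t>0\}$, and the light cone of $z$ is $\mathscr C(z):=\{z'\in H:z'\preceq z\}$. After constant factors are absorbed into $\sigma$, $b$ and $j$, the mild equation is

$$u(z)=\int_{\mathscr C(z)}\sigma(u(z'-))\,L(\mathrm dz')+\int_{\mathscr C(z)}b(u(z'))\,\mathrm dz'.\tag{2.5}$$

Here $u(z-)$ is the limit from the open lower quadrant, and $u=0$ outside $H$. By (2.3), these changes alter the kernel in (1.2) only by bounded factors. The same is true of replacing $\|z-z'\|$ by $|z-z'|$.

The noise is built from a Poisson process of atoms $(z_i,h_i)$ with intensity $\mathrm dz\,j(h)\mathrm dh$ on $H\times\mathbf R^d$. We call $\|h_i\|$ the size of the atom. Let $\mathscr F_z$, $\mathscr F^1_s$ and $\mathscr F^2_t$ be the completed $\sigma$-algebras generated by the atoms in $\mathscr C(z)$, in $\{s'\le s\}$ and in $\{t'\le t\}$, respectively. Then $\mathscr F_z$ and $\mathscr F_{z'}$ are conditionally independent given $\mathscr F_{z\wedge z'}$. Hence Cairoli's inequality $\mathrm E\sup_z\|M_z\|^2\le16\sup_z\mathrm E\|M_z\|^2$ holds for two-parameter martingales [4, 14].

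We recall the standard construction of $u$; compare [2, 21]. If the atoms of size greater than $n$ are deleted, Picard iteration in $L^2$ gives a unique solution, adapted to $(\mathscr F_z)$. A bounded cone contains no such atom when $n$ is large, so these solutions patch together.

By symmetry, the stochastic integral in (2.5) is the limit as $\eta\downarrow0$ of the finite sums over atoms of size greater than $\eta$. By Cairoli's inequality, the convergence is a.s. locally uniform along a sequence. We use the resulting version. It is right-continuous, has quadrant limits, and is continuous at every point that shares no coordinate with an atom.

Fix a closed square $S\subset H$ with axis-parallel sides of length at most one. Let $S_0$ be a concentric square that is smaller by a sufficiently large factor, depending only on $d$ and $\varphi$. All auxiliary points used below then lie in $S$.

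### 2.3. Estimates along characteristics

Call a semimartingale *admissible* if:

- it has no continuous martingale part;
- its jumps have compensator $a_s(h)\,\mathrm ds\,\mathrm dh$, with $a_s$ even and $a_s\lesssim j$;
- its drift has a bounded rate, which is zero unless $\alpha>1$.

On a horizontal segment of $S$, the process $s\mapsto u(s,t)$ is admissible for $(\mathscr F^1_s)$. Indeed, with $\sigma$ evaluated at $u((s,t')-)$,

$$a_s(h)=\int_{-s}^tj(\sigma^{-1}h)\,|\det\sigma|^{-1}\,\mathrm dt'\asymp j(h).\tag{2.6}$$

This statement, and those that follow, remain true when the two coordinates are exchanged.

**Lemma 2.1.** *Let $\zeta$ be an $(\mathscr F^1_s)$-stopping time with values in the horizontal side of $S$. For all $\rho,\lambda>0$,*

$$\mathrm P\Big\{\sup_{(s,t)\in S,\ \zeta\le s\le\zeta+\rho}\|u(s,t)-u(\zeta,t)\|>\lambda\ \Big|\ \mathscr F^1_\zeta\Big\}\lesssim\frac\rho{\varphi(\lambda)}.$$

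**Proof.** We may assume that $\rho\le1$ and, by approximation from above, that $\zeta$ is non-random. The increments are integrals over subsets of a strip of area $O(\rho)$. By (2.1), the strip contains an atom of size greater than $\lambda$ with probability $O(\rho/\varphi(\lambda))$.

Given $\mathscr F^1_\zeta$, the other atoms contribute a two-parameter martingale with second moment $O(\rho\lambda^2/\varphi(\lambda))$. Apply Cairoli's inequality to it.

The drift is $O(\rho)$. If it can exceed $\lambda/2$, then $\alpha>1$ and $\varphi(\lambda)\lesssim\lambda\lesssim\rho$, so the assertion is trivial. □

**Lemma 2.2.** *Let $X$ be admissible for a filtration $(\mathscr G_s)$, let $\tau\le1$, and let $\zeta\le\zeta'\le\zeta+\tau$ be stopping times. Then*

$$\mathrm E[p(\tau,y-X_{\zeta'})\mid\mathscr G_\zeta]\lesssim p(\tau,y-X_\zeta).$$

**Proof.** Mollify $p(\tau,\cdot)$ at scale $\ell(\tau)$. By (2.4), this gives $f\asymp p(\tau,\cdot)$ with $\|\nabla^kf\|\lesssim\ell(\tau)^{-k}f$ for $k=1,2$. We have

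$$\int|f(y+h)+f(y-h)-2f(y)|\,j(h)\,\mathrm dh\lesssim f(y)/\tau.$$

For $\|h\|\le\ell(\tau)$ this follows from Taylor's formula and (2.1). For $\|h\|>\ell(\tau)$ it follows from $j(h)\lesssim p(\tau,h)/\tau$. If $\alpha>1$, then also $\|\nabla f\|\lesssim f/\tau$. By Itô's formula, $\mathrm e^{-cs/\tau}f(y-X_s)$ is a supermartingale for a suitable constant $c$. □

**Lemma 2.3.** *Let $D\subset H$ have area $\asymp\tau$, where $\tau\le1$. Let $A$ and $B$ be non-random measurable functions from $D$ to the range of $\sigma$, and let $\delta$ be the average of $\|A-B\|$ over $D$. The densities $g_A$ and $g_B$ of $\int_DA\,\mathrm dL$ and $\int_DB\,\mathrm dL$ satisfy*

$$g_A\asymp p(\tau,\cdot),\qquad|g_A(y)-g_B(y')|\lesssim\Phi(\tau)\Big(\frac{\|y-y'\|}{\ell(\tau)}+\delta^{\alpha/2}\Big).$$

**Proof.** The variable $\int_DA\,\mathrm dL$ is symmetric and infinitely divisible, with Lévy density $\asymp\tau j$. Hence $g_A(y)=\mathrm Ep(c\tau,y-V)$ for a small $c>0$, where $V$ is symmetric and infinitely divisible with Lévy density $\lesssim\tau j$. Lemma 2.2 gives the upper bound for $g_A$. The lower bound follows from (2.4), because the laws of $V/\ell(\tau)$ are tight by (2.1).

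The exponents $\int_D\Psi(A^{\mathsf T}\xi)$ and $\int_D\Psi(B^{\mathsf T}\xi)$ are both $\asymp\tau\Psi(\xi)$. Since $\sqrt\Psi$ is subadditive,

$$|\Psi(A^{\mathsf T}\xi)-\Psi(B^{\mathsf T}\xi)|\lesssim\sqrt{\Psi(\xi)\,\Psi((A-B)^{\mathsf T}\xi)}\lesssim\|A-B\|^{\alpha/2}\Psi(\xi).$$

By Jensen's inequality, the exponents differ by $O(\delta^{\alpha/2}\tau\Psi(\xi))$. The second assertion follows by Fourier inversion, since $\int(\ell(\tau)\|\xi\|+\tau\Psi(\xi))\mathrm e^{-c\tau\Psi(\xi)}\mathrm d\xi\lesssim\Phi(\tau)$. □

## 3. The conditional densities of the solution

This section proves the following two-sided estimate.

**Theorem 3.1.** *Let $(s_0,t)$ and $(s_0+T,t)$ belong to $S$, where $T>0$. Given $\mathscr F^1_{s_0}$, the increment $u(s_0+T,t)-u(s_0,t)$ a.s. has a continuous density $q$, and $q(y)\asymp p(T,y)$ for all $y\in\mathbf R^d$.*

We work conditionally on $\mathscr F^1_{s_0}$ and put $X_s:=u(s,t)-u(s_0,t)$. For $n\ge0$, define

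$$\tau_n:=2^{-n}T,\qquad s_n:=s_0+T-\tau_n,\qquad D_n:=\mathscr C(s_0+T,t)\setminus\mathscr C(s_n,t),\qquad\sigma_n(s',t'):=\sigma(u(s_n,t')).$$

The coefficient $\sigma_n$ is $\mathscr F^1_{s_n}$-measurable, and the noise in $D_n$ is independent of $\mathscr F^1_{s_n}$. Let $g_n$ be the conditional density of $\int_{D_n}\sigma_n\,\mathrm dL$ given $\mathscr F^1_{s_n}$. By Lemma 2.3, $g_n\asymp p(\tau_n,\cdot)$. The function

$$q_n(y):=\mathrm E\,g_n(y-X_{s_n})$$

is the density of $X_{s_n}+\int_{D_n}\sigma_n\,\mathrm dL$. These variables converge in probability to $X_{s_0+T}$.

**Lemma 3.2.** *There is $\kappa\in(0,1)$ such that, with $k_\tau:=\tau^\kappa p(\tau^{1-\kappa},\cdot)$,*

$$|q_{n+1}-q_n|\lesssim q_n*k_{\tau_n}\qquad\text{for all }n\ge0.$$

**Proof.** Write $\tau:=\tau_n$, and let $\mathrm E_n$ be conditional expectation given $\mathscr F^1_{s_n}$. Let $\tilde g$ be the conditional density of $\int_{D_{n+1}}\sigma_n\,\mathrm dL$, and put

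$$Z:=X_{s_{n+1}}-X_{s_n},\qquad Y:=\int_{D_n\setminus D_{n+1}}\sigma_n\,\mathrm dL.$$

Then $g_n(y)=\mathrm E_n\tilde g(y-Y)$. We shall prove that

$$\mathrm E_n|g_{n+1}(y-Z)-\tilde g(y-Y)|\lesssim k_\tau(y).\tag{3.1}$$

This gives $|q_{n+1}-q_n|(y)\lesssim\mathrm Ek_\tau(y-X_{s_n})$, and the lemma follows because $k_\tau\lesssim k_\tau*g_n$.

Let $R:=\ell(\tau^{1-\kappa})$, and let $N$ be the event that $D_n\setminus D_{n+1}$ contains an atom of size greater than $R$. Let $L^R$ be the noise with such atoms deleted. The strip $D_n\setminus D_{n+1}$ has area $\lesssim\varphi(R)$. Kunita's inequality [1, Theorem 4.4.23] and (2.1) therefore give, for predictable $F$ on the strip and each $m\ge2$,

$$\mathrm E_n\Big\|\int F\,\mathrm dL^R\Big\|^m\le c_mR^m\sup_{z'}\mathrm E_n\|F(z')\|^m.\tag{3.2}$$

Express $u(s',t')-u(s_n,t')$ by (2.5), and replace $L$ by $L^R$. Call the result $v(s',t')$. Off $N$, it equals this increment throughout the strip. By (3.2), its conditional $L^m$-norms are $O(R)$. Also off $N$,

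$$Z-Y=\int_{D_n\setminus D_{n+1}}\big[\sigma(u(s_n,t')+v(z'-))-\sigma_n(z')\big]L^R(\mathrm dz')+\int_{D_n\setminus D_{n+1}}b(u(z'))\,\mathrm dz'.$$

By (3.2) and A2, the first integral has conditional $L^m$-norms $O(R^2)$. The second vanishes unless $\alpha>1$, and then it is $O(\tau)=O(\tau^{1-1/\alpha}\ell(\tau))$.

Let $\delta$ be the average of $\|\sigma_{n+1}-\sigma_n\|$ over $D_{n+1}$. Off $N$, it is at most a constant times an average of $\|v(s_{n+1},\cdot)\|$. By (2.1), we have $R\lesssim\tau^{(1-\kappa)/2}$ and $R\lesssim\tau^{-\kappa/\alpha}\ell(\tau)$. Hence there is $\gamma>0$, the same for all small $\kappa$, such that

$$N':=N^c\cap\{\|Z-Y\|>\tau^\gamma\ell(\tau)\ \text{ or }\ \delta>\tau^\gamma\}$$

has conditional probability $O(\tau^m)$ for every $m$. Fix $\kappa$ so small that also $\kappa(1+d/\alpha)\le\gamma\alpha/2$. Then

$$\min\{p(\tau,y),\,\tau^{\gamma\alpha/2}\Phi(\tau)\}\lesssim k_\tau(y).\tag{3.3}$$

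Indeed, $k_\tau(y)\asymp p(\tau,y)$ if $\|y\|\ge R$, and $k_\tau(y)\gtrsim\tau^{\kappa(1+d/\alpha)}\Phi(\tau)$ otherwise. We now split the expectation in (3.1) into three parts.

Off $N\cup N'$, Lemma 2.3, (2.4) and (3.3) bound the integrand by a multiple of $k_\tau(y-Y)$. Since $Y$ has conditional density $\asymp p(\tau,\cdot)$, this part is $O(k_\tau(y))$.

On $N\cup N'$, we bound the integrand by a multiple of $p(\tau,y-Z)+p(\tau,y-Y)$. The two terms are treated in the same way, so consider the first. By (2.4), (3.2) and the Cauchy–Schwarz inequality,

$$\mathrm E_n[p(\tau,y-Z);N']\lesssim p(\tau,y)\,(R/\ell(\tau))^{d+2}\,(\mathrm E_n\mathbf 1_{N'})^{1/2}\lesssim\tau^{\gamma\alpha/2}p(\tau,y)\lesssim k_\tau(y).$$

On $N$, let $\zeta$ be the least first coordinate of a large atom in the strip, and put $Z_s:=X_s-X_{s_n}$. Apply Lemma 2.2 after $\zeta$, then the compensation formula, and then Lemma 2.2 again. This gives

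$$\begin{aligned}\mathrm E_n[p(\tau,y-Z);N]&\lesssim\mathrm E_n[p(\tau,y-Z_\zeta);N]\\&\lesssim\int_{s_n}^{s_{n+1}}\mathrm ds\int_{\|h\|>cR}\mathrm E_np(\tau,y-h-Z_s)\,j(h)\,\mathrm dh\\&\lesssim\int_{\|h\|>cR}p(\tau,y-h)\,\tau j(h)\,\mathrm dh.\end{aligned}$$

Since $\tau j(h)\lesssim k_\tau(h)$ for $\|h\|>cR$, the last integral is $O(k_\tau(y))$. This proves (3.1). □

**Proof of Theorem 3.1.** We have $q_0=g_0\asymp p(T,\cdot)$. By (2.3),

$$p(T,\cdot)*k_{\tau_n}=\tau_n^\kappa\,p(T+\tau_n^{1-\kappa},\cdot)\lesssim(\tau_n^\kappa+2^{-n})\,p(T,\cdot).$$

The factors on the right are summable, uniformly in $T\le1$. Lemma 3.2 and induction give $q_n\lesssim p(T,\cdot)$ uniformly in $n$. Since $k_\tau$ has integral $\tau^\kappa$, the lemma then also gives $|q_{n+1}-q_n|\lesssim\tau_n^\kappa\Phi(T)$. Thus $q_n$ converges uniformly to a continuous density $q$ of $X_{s_0+T}$, and

$$q\lesssim p(T,\cdot),\qquad|q-q_0|\lesssim T^\kappa\Phi(T).$$

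In particular, for every $\lambda\ge1$ there are $c_\lambda,T_\lambda>0$ such that

$$q(y)\ge c_\lambda\Phi(T)\qquad\text{if }T\le T_\lambda\text{ and }\|y\|\le\lambda\ell(T).\tag{3.4}$$

By Lemma 2.1, we can fix $\lambda\ge1$ with the following property. After any stopping time, $X$ moves by at most $\lambda\ell(T)$ up to time $s_0+T$, with conditional probability at least $1/2$.

Let $T$ be small and $\|y\|>3\lambda\ell(T)$. Let $\zeta$ be the exit time of $X$ from the ball of radius $\lambda\ell(T)$. By (2.6) and the compensation formula,

$$\mathrm P\{\zeta\le s_0+T/2,\ \|X_\zeta-y\|\le\ell(T)\}\gtrsim T\ell(T)^dj(y)\asymp p(T,y)/\Phi(T).$$

With at least half of this probability, $\|X_{s_0+T/2}-y\|\le(\lambda+1)\ell(T)$. Applying (3.4) on the second half of the interval gives $q(y)\gtrsim p(T,y)$.

Together with (3.4), this proves the lower bound for all $T$ up to a constant $T_0>0$. For $T>T_0$, we get $q(y)\gtrsim\mathrm Ep(T_0,y-X_{s_0+T-T_0})\gtrsim p(T,y)$ from Lemma 2.1 and (2.4). □

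Apply the theorem first horizontally and then vertically. For distinct points $w\preceq z$ of $S$, we obtain

$$\mathrm P\{u(z)\in\mathrm dy\mid\mathscr F_w\}\asymp p(|z-w|,y-u(w))\,\mathrm dy.\tag{3.5}$$

Now take $w$ to be the lower corner of $S$. It follows that the densities of $u(z)$, for $z\in S_0$, are uniformly bounded, and uniformly positive on bounded sets.

**Corollary 3.3.** *Let $Q$ be a square of side $r$ and center $z_0$, whose concentric triple lies in $S$. Let $B$ be a cube of side $\asymp\ell(r)$ and center $y_0$. For every $w\in S$,*

$$\mathrm P\{\exists z\in Q:z\succeq w,\ u(z)\in B\mid\mathscr F_w\}\lesssim\frac{p(r+|w-z_0|,\,u(w)-y_0)}{\Phi(r)}.$$

*In particular, if $Q$ meets $S_0$, then $\mathrm P\{u(Q)\cap B\ne\varnothing\}\lesssim1/\Phi(r)$.*

**Proof.** We may assume that some point of $Q$ is $\succeq w$. Put $z^*:=z_0+(r,r)$, so that $|z^*-w|\asymp r+|w-z_0|$. Let $M_z:=\mathrm P\{u(z^*)\in B\mid\mathscr F_z\}$. On the event in question, (3.5) and the right-continuity of $u$ give $M_z\gtrsim1$ at some rational point $z$ with $w\preceq z\preceq z^*$. By Cairoli's inequality, the conditional probability of this is $O(\mathrm P\{u(z^*)\in B\mid\mathscr F_w\})$. Use (3.5) once more. □

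## 4. A maximal inequality for potentials

For $e=((s,t),y)$ and $e'=((s',t'),y')$, define the continuous kernel

$$K_\varepsilon(e,e'):=p(|z-z'|+\varepsilon,\,y-y')\,\min\Big\{1,\Big(1+\frac{s'+t'-s-t}\varepsilon\Big)^+\Big\}.$$

It retains the pairs for which $z'$ is later than $z$ in physical time, whether or not $z\preceq z'$. Write $K_\varepsilon\nu(e):=\int K_\varepsilon(e,e')\nu(\mathrm de')$. This section is devoted to the following result.

**Theorem 4.1.** *Uniformly over small $\varepsilon>0$, over $\lambda>0$, and over probability measures $\nu$ on $S_0\times\mathbf R^d$,*

$$\mathrm P\Big\{\sup_{z\in S_0\cap\mathbf Q^2}K_\varepsilon\nu(z,u(z))>\lambda\Big\}\lesssim\frac1\lambda.$$

### 4.1. Potentials on trees

We use the familiar shifted dyadic systems in $\mathbf R^N$. For each $\omega\in\{0,\frac13,\frac23\}^N$, the cubes $2^{-k}([0,1)^N+i+(-1)^k\omega)$, with $i\in\mathbf Z^N$, form partitions that are nested in $k\in\mathbf Z$. Any two distinct points $a,a'$ lie in a cube of side at most $6|a-a'|$ from one of these systems. To see this, choose $2^{-k}\in(3|a-a'|,6|a-a'|]$; in each coordinate, at most one of the three grids separates the two points.

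Choose one system in $\mathbf R^2$ and one in $\mathbf R^d$. Let $r_0$ be one of the five smallest powers of two that exceed six times the side of $S_0$, and put $r_n:=32^{-n}r_0$. A *cell* of generation $n\ge0$ is a product $C=Q\times B$ of cubes from the chosen systems, where $Q$ has side $r_n$ and the side of $B$ lies in $[\ell(r_n),2\ell(r_n))$. We keep only the cells of generation $0$ whose squares meet $S_0$, together with their descendants. We call this family a *tree*. There are finitely many trees.

Write $(z_C,y_C)$ for the center of $C$ and $r_C$ for the side of its square. Let $C_n(e)$ be the cell of generation $n$ that contains $e$.

Suppose that $e$ and $e'$ lie in the same cell of generation $0$, and that $z\ne z'$. The pair *splits* at the first generation $n$ in which $z$ and $z'$ lie in different squares. Let $m<n$ be the last generation in which $e$ and $e'$ share a cell.

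The pair is of *type 1* if, in generation $n$, the square of $z'$ is at least two columns to the right of the square of $z$. It is of *type 2* if it is not of type 1, and the square of $z'$ is at least two rows above that of $z$. For pairs of either type, put

$$k(e,e'):=\frac{r_n}{r_m}\Phi(r_m).$$

For all other pairs, put $k(e,e'):=0$. For pairs of either type, $|z-z'|\asymp r_n$ and $\|y-y'\|\lesssim\ell(r_m)$. Hence (2.2) gives

$$k(e,e')\lesssim p(|z-z'|,y-y').\tag{4.1}$$

**Lemma 4.2.** *For $e,e'\in S_0\times\mathbf R^d$,*

$$K_\varepsilon(e,e')\lesssim1+p(\varepsilon,y-y')\mathbf 1_{\{|z-z'|\le10\varepsilon\}}+\sum_{\text{trees}}k(e,e').$$

**Proof.** The case $|z-z'|\le10\varepsilon$ follows from (2.3). Suppose that $|z-z'|>10\varepsilon$ and $K_\varepsilon(e,e')>0$. Then $\max\{s'-s,t'-t\}\ge\frac9{10}|z-z'|$.

Choose the planar system and $r_0$ so that $z$ and $z'$ share a square of side $r_{n-1}\le6|z-z'|$. Then $\max\{s'-s,t'-t\}>4r_n$. Choose the system in $\mathbf R^d$ so that $y$ and $y'$, if distinct, share a cube of side at most $6|y-y'|$.

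If $e$ and $e'$ share no cell, then $|y-y'|\gtrsim1$ and $K_\varepsilon(e,e')\lesssim1$. Otherwise the pair splits at generation $n$ and is of type 1 or 2. Moreover, either $m=n-1$ or $\ell(r_{m+1})<6|y-y'|$. In both cases $r_m\lesssim r_n+\varphi(\|y-y'\|)$, and (2.2) gives $K_\varepsilon(e,e')\lesssim k(e,e')$. □

### 4.2. The inequality on one tree

Fix a tree, and put $U\nu(e):=\int k(e,e')\nu(\mathrm de')$.

The function $\varrho(e,e'):=|z-z'|+\varphi(\|y-y'\|)$ satisfies the triangle inequality up to a constant factor, and a cell $C$ has $\varrho$-diameter $O(r_C)$. Fix a large constant $A$, depending only on $d$ and $\varphi$. Say that $w\in S$ is *far* from $C$ if $(w,u(w))$ is at $\varrho$-distance at least $Ar_C$ from the center of $C$. This event belongs to $\mathscr F_w$. When it occurs, the $\varrho$-distances from $(w,u(w))$ to all points of $C$ are comparable. Define

$$P(w,C):=p(r_C+|w-z_C|,\,u(w)-y_C).$$

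If $w$ is far from $C$, then (2.2) shows that

$$p(\rho+|w-z'|,\,u(w)-y')\lesssim P(w,C)\qquad\text{for }(z',y')\in C,\ 0\le\rho\le2r_C,\tag{4.2}$$

whenever $\rho+|w-z'|>0$.

Fix a finite product set $\Gamma=\Gamma_1\times\Gamma_2\subset S$. For a finite measure $\nu$ on $C$, define the event

$$\mathscr H(w,C,\nu):=\{\exists z\in\Gamma:\ z\succeq w,\ (z,u(z))\in C,\ U\nu(z,u(z))\ge1\}.$$

**Proposition 4.3.** *There is a constant $\mathsf K$, independent of $\Gamma$, such that for all $w$, $C$ and $\nu$,*

$$\mathrm P(\mathscr H(w,C,\nu)\mid\mathscr F_w)\le\mathsf K\,\|\nu\|\,P(w,C)\qquad\text{a.s. on }\{w\text{ is far from }C\}.\tag{4.3}$$

**Proof.** Let $\mathsf K$ be the least constant for which (4.3) holds with the given $\Gamma$. If $z\succeq w$ lies in the square of $C$ and $w$ is far from $C$, then (4.1), (3.5) and (4.2) give

$$\mathrm E[U\nu(z,u(z))\mid\mathscr F_w]\lesssim\int_{z'\neq z}p(|z-z'|+|z-w|,\,u(w)-y')\,\nu(\mathrm de')\lesssim\|\nu\|P(w,C).$$

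Hence $\mathsf K\lesssim\#\Gamma<\infty$. We shall show that $\mathsf K\le c+\mathsf K/2$, with $c$ independent of $\Gamma$.

Fix $w=(w_1,w_2)$, $C=Q\times B$ and $\nu$. All probabilities below are conditional on $\mathscr F_w$, on the event that $w$ is far from $C$. Write $P:=P(w,C)$, and renumber the generations so that $C$ has generation $0$.

We may assume that some point of $Q$ is $\succeq w$. Then, for $e'\in C$, the point

$$(\tilde s,\tilde t):=z'\vee w$$

also lies in $Q$. We use a large parameter $\Lambda$, and small parameters $\delta,\eta$ that depend only on $\Lambda$. Implicit constants depend on none of the three.

*Step 1: Heavy cells.* Call a cell $C'\subseteq C$ *heavy* if $\nu(C')\Phi(r_{C'})>\delta$. By Corollary 3.3 and (4.2), the graph over $\{z\succeq w\}$ meets such a cell with probability $O(P\nu(C')/\delta)$. The maximal heavy cells are disjoint. Thus the probability of meeting some heavy cell is $O(P\|\nu\|/\delta)$.

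*Step 2: Forward potentials.* For $s\in\Gamma_1$ with $s\ge w_1$, and $t\in\Gamma_2$ with $t\ge w_2$, put

$$M^1_s:=\int_{s'>s}p(s'-s,\,y'-u(s,\tilde t))\,\nu(\mathrm de'),\qquad M^2_t:=\int_{t'>t}p(t'-t,\,y'-u(\tilde s,t))\,\nu(\mathrm de').$$

Let $\zeta$ be the first such $s$ with $M^1_s\ge\eta$. It is an $(\mathscr F^1_s)$-stopping time with finitely many values. Fix $e'$ with $s'>w_1$. The lower bound in Theorem 3.1 and the upper bound in (3.5) give the following inequalities between measures:

$$\mathrm E[p(s'-\zeta,\,y-u(\zeta,\tilde t));\ \zeta<s']\,\mathrm dy\lesssim\mathrm P\{u(s',\tilde t)\in\mathrm dy\}\lesssim p(|(s',\tilde t)-w|,\,y-u(w))\,\mathrm dy.$$

The outer densities are continuous, so we may compare them at $y=y'$. By (4.2), the right-hand one is $O(P)$ there. Integrating against $\nu$ gives $\eta\,\mathrm P\{\zeta<\infty\}\lesssim P\|\nu\|$. The same argument applies to $M^2$.

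Let $\mathscr H'$ be the part of $\mathscr H(w,C,\nu)$ on which no heavy cell is met and all $M^1_s$ and $M^2_t$ are less than $\eta$. It remains to estimate $\mathrm P(\mathscr H')$.

*Step 3: Cutting the tree.* Let $C'\subset C$ have generation $n\ge1$. For $e\in C'$, restrict the measure $k(e,e')\nu(\mathrm de')$ to the pairs that split at generation $n$. The result does not depend on the choice of $e\in C'$, and neither do the types of these pairs. Write this measure as $m(C')\pi_{C'}(\mathrm de')$, where $m(C')\ge0$ and $\pi_{C'}$ is a probability measure. Then

$$U\nu(e)=\sum_{n\ge1}m(C_n(e)).$$

Suppose that $e$ lies in no heavy cell. The points $e'\notin C_n(e)$ that split from $e$ at generation $n$ or later contribute to $U\nu(e)$ at most

$$\sum_{i<n}\frac{r_n}{r_i}\Phi(r_i)\,\nu(C_i(e))\le\delta.$$

Let $\nu_{C'}$ denote the restriction of $\nu$ to $C'$. It follows that

$$m(C_n(e))\le\delta,\qquad U\nu(e)\le\sum_{1\le i<n}m(C_i(e))+\delta+U\nu_{C_n(e)}(e).\tag{4.4}$$

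For $\theta\in[\frac14,\frac12]$, let $\mathscr S_\theta$ consist of the cells at which the cumulative sum of $m$ along a branch first reaches $\theta$. This is a non-random family of disjoint cells. Let $\mathscr S'_\theta$ be the subfamily with $\Lambda r_{C'}\le r_C$. Choose $\delta\le\frac14$ so small that $32^{1/(4\delta)}\ge\Lambda$.

Suppose now that $\mathscr H'$ occurs. Let $z=(s,t)$ be a point as in the definition of $\mathscr H(w,C,\nu)$, and put $e:=(z,u(z))$. Since $U\nu(e)\ge1$, for each $\theta$ there is exactly one cell $C_\theta\in\mathscr S_\theta$ that contains $e$. By (4.4), its generation is at least $1/(4\delta)$, and

$$C_\theta\in\mathscr S'_\theta,\qquad U\nu_{C_\theta}(e)\ge\tfrac14.\tag{4.5}$$

Consider a pair $(e,e')$ of type 1 or 2 that splits at generation $n$, and let $C':=C_n(e)$. Call $e'$ *visible from $z$* if

$$\|u(s,\tilde t)-y_{C'}\|\le\ell(\Lambda r_n)\ \ \text{(type 1)},\qquad\|u(\tilde s,t)-y_{C'}\|\le\ell(\Lambda r_n)\ \ \text{(type 2)}.$$

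For a visible point of type 1, we have $s'-s\asymp r_n$. Thus (4.1) and (2.4) give

$$k(e,e')\le c_\Lambda\,p(s'-s,\,y'-u(s,\tilde t)).$$

Type 2 is similar. Hence the visible points contribute at most $c_\Lambda(M^1_s+M^2_t)$ to $U\nu(e)$. With $\eta:=1/(16c_\Lambda)$, this is at most $\frac18$.

The set of $\theta$ with $C_\theta=C_n(e)$ has length at most $m(C_n(e))$. Consequently,

$$\int_{1/4}^{1/2}\pi_{C_\theta}\{e'\text{ is not visible from }z\}\,\mathrm d\theta\ge\tfrac14-\tfrac18=\tfrac18.$$

Let $\mathscr E(C',e')$ be the event that $\mathscr H(w,C',4\nu_{C'})$ is realized at some point $z$ from which $e'$ is not visible. By (4.5), we have shown that

$$\mathbf 1_{\mathscr H'}\le8\int_{1/4}^{1/2}\sum_{C'\in\mathscr S'_\theta}\int\mathbf 1_{\mathscr E(C',e')}\,\pi_{C'}(\mathrm de')\,\mathrm d\theta.\tag{4.6}$$

*Step 4: Invisible points.* We claim that, for $C'=Q'\times B'$ and $e'$ as in (4.6),

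$$\mathrm P(\mathscr E(C',e'))\lesssim\Lambda^{-1}\mathsf K\,\nu(C')\,P.\tag{4.7}$$

Put $r:=r_{C'}$. We treat type 1; for type 2, exchange the coordinates. We may assume that some point of $Q'$ is $\succeq w$. Then $\tilde t$ is a non-random number in the vertical side of the parent square of $Q'$. We distinguish two cases, according to the position of the point $z=(s,t)$ that realizes the event.

Suppose first that $t\ge\tilde t$. Let $\zeta$ be the least $s\in\Gamma_1$ in the horizontal side of $Q'$ such that $s\ge w_1$ and $\|u(s,\tilde t)-y_{C'}\|>\ell(\Lambda r)$. Put $w':=(\zeta,\tilde t)$. Then $w\preceq w'\preceq z$, so $\mathscr H(w',C',4\nu_{C'})$ occurs.

We have $\{\zeta=s\}\in\mathscr F_{(s,\tilde t)}$, and $w'$ is far from $C'$ if $\Lambda\ge A$. We may therefore apply (4.3) at each of the finitely many values of $w'$. Since $|w'-z_{C'}|\lesssim r$, the probability of the first case is at most a constant times

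$$\mathsf K\nu(C')\,\mathrm E[p(r,u(w')-y_{C'});\zeta<\infty]\asymp\Lambda^{-1}\mathsf K\nu(C')\,\mathrm E[p(\Lambda r,u(w')-y_{C'});\zeta<\infty].$$

Here we used (2.3) and the definition of $\zeta$. Let $s_0$ be the larger of $w_1$ and the left endpoint of the horizontal side of $Q'$. Then $(s_0,\tilde t)\in Q$, and $s_0\le\zeta\le s_0+r$ when $\zeta$ is finite. Apply Lemma 2.2 with $\tau=\Lambda r\le r_C$, then (3.5), and then (4.2). We obtain

$$\begin{aligned}\mathrm E[p(\Lambda r,u(w')-y_{C'});\zeta<\infty]&\lesssim\mathrm E\,p(\Lambda r,u(s_0,\tilde t)-y_{C'})\\&\lesssim p(\Lambda r+|(s_0,\tilde t)-w|,\,u(w)-y_{C'})\lesssim P.\end{aligned}$$

This proves the required bound in the first case.

Suppose next that $t<\tilde t$. Now let $\zeta$ be the least second coordinate of a point that realizes $\mathscr H(w,C',4\nu_{C'})$. This is an $(\mathscr F^2_t)$-stopping time, and $\zeta\ge w_2$. Since $r\le r_C/\Lambda$, the point $w$ is far from $C'$ when $\Lambda$ is large. By (4.3) and (4.2),

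$$\mathrm P\{\zeta<\infty\}\lesssim\mathsf K\nu(C')P.$$

In the present case, $\zeta\le t<\tilde t\le\zeta+32r$. Moreover, $u(s,t)\in B'$, while $\|u(s,\tilde t)-y_{C'}\|>\ell(\Lambda r)$. For large $\Lambda$, one of $u(s,t)$ and $u(s,\tilde t)$ therefore differs from $u(s,\zeta)$ by more than $\ell(\Lambda r)/4$. By Lemma 2.1 in the vertical direction, the probability of this given $\mathscr F^2_\zeta$ is $O(1/\Lambda)$. This completes the proof of (4.7).

*Step 5: Conclusion.* The cells of $\mathscr S'_\theta$ are disjoint, so (4.6) and (4.7) give $\mathrm P(\mathscr H')\lesssim\Lambda^{-1}\mathsf K\|\nu\|P$. Together with Steps 1 and 2, this shows that

$$\mathsf K\le c\Big(\frac1\delta+\frac1\eta+\frac{\mathsf K}\Lambda\Big),$$

where $c$ is independent of $\Lambda$ and $\Gamma$. Take $\Lambda\ge2c$, and recall that $\mathsf K<\infty$. □

**Proof of Theorem 4.1.** We consider the terms of Lemma 4.2 separately. The constant term matters only for bounded $\lambda$, where the assertion is trivial.

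For the second term, partition $\mathbf R^d$ into cubes $B$ of side $\ell(\varepsilon)$, with centers $y_B$. By Corollary 3.3 and (2.4),

$$\mathrm E\sup_{|z-z'|\le10\varepsilon}p(\varepsilon,u(z)-y')\lesssim\sum_Bp(\varepsilon,y_B-y')\,\ell(\varepsilon)^d\lesssim1.$$

Integrate against $\nu$ and apply Markov's inequality.

Finally, fix a tree and let $w$ be the lower corner of $S$. Since $S_0$ is small compared with $S$, the point $w$ is far from every cell $C$ of generation $0$. Also, $P(w,C)\le\Phi(r_0)$. On $C$ we have $U\nu=U\nu_C$. Apply Proposition 4.3 to $\nu_C/\lambda$, sum over $C$, and let $\Gamma$ increase to $S_0\cap\mathbf Q^2$. This gives $\mathrm P\{\sup_zU\nu(z,u(z))>\lambda\}\lesssim1/\lambda$. There are finitely many trees, so the theorem follows. □

## 5. Sets of positive capacity

Fix $M>0$. In this section, constants may also depend on $M$.

**Theorem 5.1.** *For compact sets $E\subset S_0\times[-M,M]^d$, we have $\mathrm P\{\operatorname{Gr}u\cap E\ne\varnothing\}\gtrsim\operatorname{Cap}(E)$.*

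We use the second-moment method. For $e=(z,y)\in S_0\times[-M,M]^d$ and small $\varepsilon>0$, let

$$A_\varepsilon(e):=\{\|u(z)-y\|\le\ell(\varepsilon)\}.$$

**Lemma 5.2.** *We have $\mathrm P(A_\varepsilon(e))\asymp1/\Phi(\varepsilon)$ and*

$$\mathrm P(A_\varepsilon(e)\cap A_\varepsilon(e'))\lesssim\Phi(\varepsilon)^{-2}\,p(|z-z'|+\varepsilon,\,y-y').$$

**Proof.** The first assertion follows from the remarks after (3.5). For the second, put $w:=z\wedge z'$. The two events are conditionally independent given $\mathscr F_w$, and $\mathbf 1_{A_\varepsilon(e)}\lesssim p(\varepsilon,y-u(z))/\Phi(\varepsilon)$. By (3.5), the probability is at most a constant times

$$\Phi(\varepsilon)^{-2}\,\mathrm E\big[p(|z-w|+\varepsilon,\,y-u(w))\;p(|z'-w|+\varepsilon,\,y'-u(w))\big].$$

Now use the boundedness of the density of $u(w)$, the semigroup property, and $|z-w|+|z'-w|\asymp|z-z'|$. □

The graph is not closed, so we also need to stay away from the discontinuities of $u$.

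**Lemma 5.3.** *There is a random closed set $F\subset S_0$ such that a.s. $u$ is continuous at every point of $F$, and*

$$\mathrm P(A_\varepsilon(e)\cap\{z\in F\})\gtrsim1/\Phi(\varepsilon)\qquad\text{uniformly in }e\text{ and }\varepsilon.$$

**Proof.** Only atoms in the cone of the upper corner of $S$ are relevant. For $i\ge1$ and small $\rho>0$, let $N(z,i,\rho)$ be the event that one of these atoms has size greater than $1/i$, and has a coordinate at distance less than $\rho$ from the corresponding coordinate of $z$. We claim that

$$\mathrm P(A_\varepsilon(e)\cap N(z,i,\rho))\le c_i\rho/\Phi(\varepsilon).\tag{5.1}$$

The atoms outside $\mathscr C(z)$ are independent of $u(z)$, so their contribution satisfies this bound. By symmetry, it remains to consider atoms in $\mathscr C(z)$ whose first coordinate is in $(s-\rho,s]$. Let $\zeta$ be the least such coordinate. On $\{\zeta\le s\}$,

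$$\mathrm P(A_\varepsilon(e)\mid\mathscr F^1_\zeta)\lesssim p(s-\zeta+\varepsilon,\,y-u(\zeta,t))/\Phi(\varepsilon).$$

For stopping times with finitely many values, this follows from Theorem 3.1. It extends to $\zeta$ by approximation from above and right-continuity.

We have $u(\zeta,t)=u(\zeta-,t)+\sigma h$, where $h$ is the jump of the atom and the matrix $\sigma$ is predictable. The function $j$ is bounded on $\{\|h\|>1/i\}$, and $p$ has integral one. By the compensation formula, the expectation of the numerator on $\{\zeta\le s\}$ is at most $c_i\rho$. This proves (5.1).

Choose $\rho_i>0$ with $\sum_ic_i\rho_i$ sufficiently small. Let $F$ be the set of $z\in S_0$ for which no event $N(z,i,\rho_i)$ occurs. It is closed, and its points share no coordinate with a relevant atom. The estimate follows from (5.1) and Lemma 5.2. □

**Proof of Theorem 5.1.** Let $\mu\in\mathscr P(E)$ have finite energy. Define the random measures

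$$J_\varepsilon(\mathrm de):=\Phi(\varepsilon)\,\mathbf 1_{A_\varepsilon(e)}\,\mathbf 1_F(z)\,\mu(\mathrm de).\tag{5.2}$$

By the two lemmas, $\mathrm E\|J_\varepsilon\|\gtrsim1$ and $\mathrm E\|J_\varepsilon\|^2\lesssim\mathrm I(\mu)$. Hence $\mathrm P\{J_\varepsilon\ne0\}\gtrsim1/\mathrm I(\mu)$. The same lower bound holds for the probability that $J_{1/n}\neq0$ for infinitely many $n$.

On that event, there are points $(z_n,y_n)\in E$ with $z_n\in F$ and $u(z_n)-y_n\to0$. Any limit point $(z,y)$ lies in $E$ and has $z\in F$. Since $u$ is continuous at $z$, we get $u(z)=y$. □

## 6. Proof of Theorem 1.2 and its corollaries

**Proof of Theorem 1.2.** Suppose first that the projection of $E$ to the plane lies in the interior of a square $S_0$. The lower bound is Theorem 5.1.

For the upper bound, put $i_\varepsilon:=\inf_{\mu\in\mathscr P(E)}\mathrm I_\varepsilon(\mu)$. The functionals $\mathrm I_\varepsilon$ are continuous on the compact space $\mathscr P(E)$, and they increase to $\mathrm I$. Therefore $i_\varepsilon\uparrow1/\operatorname{Cap}(E)$.

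Since $K_\varepsilon(e,e')+K_\varepsilon(e',e)\ge p(|z-z'|+\varepsilon,y-y')$, the minimax theorem for continuous kernels on compact spaces gives

$$\max_{\nu\in\mathscr P(E)}\min_{e\in E}K_\varepsilon\nu(e)=\min_{\mu\in\mathscr P(E)}\max_{\nu\in\mathscr P(E)}\int K_\varepsilon\nu\,\mathrm d\mu\ge\min_{\mu\in\mathscr P(E)}\int K_\varepsilon\mu\,\mathrm d\mu\gtrsim i_\varepsilon.$$

Choose a maximizing $\nu$. Its potential is continuous, and $u$ is right-continuous. So if the graph meets $E$, then $K_\varepsilon\nu(z,u(z))\gtrsim i_\varepsilon$ at some rational $z\in S_0$. By Theorem 4.1, this has probability $O(1/i_\varepsilon)$. Let $\varepsilon\downarrow0$.

In general, cover $E_0$ by $N$ compact sets of the kind just considered. Let $E_1,\dots,E_N$ be their intersections with $E$. Every $\mu\in\mathscr P(E)$ gives mass at least $1/N$ to some $E_i$. Hence

$$\max_i\operatorname{Cap}(E_i)\le\operatorname{Cap}(E)\le N^2\max_i\operatorname{Cap}(E_i),$$

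and (1.3) follows. □

**Proof of Corollary 1.4.** Identify $G$ isometrically with a subset of $\mathbf R^k$. Let $\mu\in\mathscr P(G\times A)$ have second marginal $m$. Multiplying the kernel in (1.2) by $\mathrm e^{-\|z-z'\|}$ changes it by a bounded factor. Thus $\mathrm I(\mu)\asymp\int V(\xi)\,\mathrm d\xi$, where, with $\lambda:=1+\Psi(\xi)$,

$$V(\xi):=\iint\mathrm e^{-\lambda\|z-z'\|}\mathrm e^{\mathrm i\xi\cdot(y-y')}\mu(\mathrm de)\mu(\mathrm de')=c_k\int_{\mathbf R^k}\frac{\lambda\,|\hat\mu(\omega,\xi)|^2}{(\lambda^2+\|\omega\|^2)^{(k+1)/2}}\,\mathrm d\omega.$$

Take $\chi\in C_c^\infty(\mathbf R^k)$ equal to one on $G$. Then $\hat m(\xi)=(2\pi)^{-k}\int\hat\chi(-\omega)\hat\mu(\omega,\xi)\,\mathrm d\omega$. The Cauchy–Schwarz inequality gives $|\hat m(\xi)|^2\lesssim\lambda^kV(\xi)$.

Conversely, if $\mu$ is the product of normalized Lebesgue measure on $G$ and $m$, then $V(\xi)\lesssim\lambda^{-k}|\hat m(\xi)|^2$. Hence $\operatorname{Cap}(G\times A)$ is comparable to (1.5), and Theorem 1.2 applies. □

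**Proof of Corollary 1.3.** The first assertion is Theorem 1.2 with $E=G\times\{a\}$. Next,

$$\frac1{(2\pi)^d}\int_{\mathbf R^d}\frac{\mathrm d\xi}{(1+\Psi(\xi))^2}=\int_0^\infty r\mathrm e^{-r}\Phi(r)\,\mathrm dr.$$

By Corollary 1.4, a given rectangle therefore meets $u^{-1}\{a\}$ with positive probability if and only if $\int_0^1r\Phi(r)\,\mathrm dr<\infty$. The restrictions of $u$ to disjoint spatial translates of a light cone are independent and identically distributed. So if the integral is finite, the level set is a.s. non-empty.

Assume that it is finite, and let $\iota$ denote the upper limit in (1.4). By Corollary 3.3, the expected number of squares of a grid of mesh $r$ that meet $u^{-1}\{a\}\cap S_0$ is $O(r^{-2}/\Phi(r))$. If $\gamma>2-\iota$, then $r^{\gamma-2}/\Phi(r)\to0$ along some sequence $r\downarrow0$. By Fatou's lemma, this set a.s. has zero $\gamma$-dimensional Hausdorff measure. Countably many squares $S_0$ cover $H$, so the upper bound in (1.4) follows.

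Finally, let $0<\gamma<2-\iota$. In (5.2), take $\mu$ to be normalized Lebesgue measure on $S_0\times\{a\}$. By Lemma 5.2,

$$\mathrm E\iint|z-z'|^{-\gamma}J_\varepsilon(\mathrm de)J_\varepsilon(\mathrm de')\lesssim\int_0^1r^{1-\gamma}\Phi(r)\,\mathrm dr<\infty.$$

Apply the Paley–Zygmund and Markov inequalities. With positive probability, infinitely many of the measures $J_{1/n}$ have mass above a fixed positive constant and $\gamma$-energy below a fixed finite constant. Their masses are then bounded as well. A weak limit point is non-zero and has finite $\gamma$-energy. As in the proof of Theorem 5.1, its projection to the plane is carried by $F\cap u^{-1}\{a\}$.

Frostman's theorem gives $\dim_{\mathrm H}(u^{-1}\{a\}\cap S_0)\ge\gamma$ with positive probability. The independent translates then give $\dim_{\mathrm H}u^{-1}\{a\}\ge\gamma$ a.s. Let $\gamma\uparrow2-\iota$. □
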